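# Effect of an arbitrary set of forbidden sites on a $d$-dimensional lattice random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a random walk on $\mathbb Z^d$, $d\ge2$, reflected by a fixed set of forbidden sites, of which $O(R^\beta)$ lie within distance $R$ of the starting point. No regularity or randomness of this set is assumed. We prove that the diffusion constant and the Brownian limit are those of the free walk when $\beta<\beta_c=(2d-3)/(d-1)$, and that both can be lost for every $\beta>\beta_c$. Below $\beta_c$ we determine the exact worst-case growth exponents of the average position and of the correction to the mean square displacement. The finite shift of the average position, known for a single forbidden site, persists for $\beta<1/2$ in two dimensions and for $\beta<1$ in higher dimensions. Neither threshold can be raised.

## I. Introduction

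Impenetrable obstacles deflect and delay diffusing particles in porous solids and crowded membranes. The simplest lattice model, with a single forbidden site, was analyzed by Martzel and Aslangul [1]. For $d\ge2$ they found that the diffusion constant is unchanged and that the average position acquires a finite shift. The correction to the mean square displacement is logarithmic for $d=2$ and constant for $d>2$.

Finitely many defects are now well understood. Sarvaharman and Giuggioli [2] express the propagator through determinants. Szász and Telcs [3] proved that the Brownian limit survives a finite perturbation, and their theorem was extended in [4,5]. Results for infinitely many defects use additional structure. The perturbation is invariant along a sublattice in [6], and the obstacles are random in the work on percolation clusters [7]. Biskup [8] allows deterministic perturbations of zero density, but the conductances must be positive and satisfy inverse moment bounds, which excludes forbidden sites. For a completely arbitrary set there is the Carne–Varopoulos bound [9], which Barlow and Perkins [10] showed to be essentially optimal. It does not identify a diffusion constant.

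Here we ask how many forbidden sites are needed to overturn each conclusion of [1], when they may be placed in the worst possible way. One might expect the critical count to be that of a wall, $R^{d-1}$. For $d\ge3$ it is much smaller: $R^{3/2}$ in three dimensions, and less than $R^2$ in every dimension. The main tool is a mean value inequality whose remainder is the conductance of the widest tube that the forbidden sites can enclose. To our knowledge this inequality, the threshold and the exponents below are new.

Section II states the results and derives the estimate common to all cases. Sections III and IV treat $\beta<1$ and $\beta\ge1$; each gives the upper bounds and then the sets that attain them. Section V establishes the continuum limit. The potential theory and the Laplace inversion are proved in two appendices.

## II. Basic equations for the walk among forbidden sites

Let $A\subset\mathbb Z^d$ be the forbidden set and $\Omega=\mathbb Z^d\setminus A$. An edge is *open* if both its ends lie in $\Omega$. The particle $X_t$ starts at $0\in\Omega$ and crosses each open edge at unit rate. Its generator is
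$$Lf(x)=\sum_{y\in\Omega,\ y\sim x}[f(y)-f(x)],$$
and $\Delta$ denotes the generator for $A=\emptyset$. We write $|x|$ for the Euclidean norm, $\|x\|$ for the maximum norm, and $B_R=\{\|x\|\le R\}$.

Our assumptions are
$$|A\cap B_R|=O(R^\beta),\qquad \text{the component }\mathcal C\text{ of }0\text{ in }\Omega\text{ has positive upper density}.\tag{1}$$
The second says that the particle is not sealed in. It is automatic if $\Omega$ is connected and $\beta<d$. Set
$$\beta_c=\frac{2d-3}{d-1},\qquad v=\frac{\beta d}{d-1},\qquad \gamma=1-\frac{(\beta-1)(d-1)}{d-2}\quad(d\ge3,\ \beta\ge1).$$
In order of magnitude, $R^v$ is the volume of a chamber walled by $R^\beta$ sites, and $R^{-\gamma}$ is the conductance of a tube of length $R$ walled by as many. Note that $\gamma>0$ exactly when $\beta<\beta_c$. Define two exponents:

| Range | $\mu$ | $\nu$ |
|---|---|---|
| $d=2,\ \beta<1$ | $(\beta-\frac12)_+$ | $\beta$ |
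| $d=3,\ \beta<1$ | $0$ | $(\frac34\beta-\frac12)_+$ |
| $d\ge4,\ \beta<1$ | $0$ | $0$ |
| $d\ge3,\ 1\le\beta<\beta_c$ | $(1-\gamma)/2$ | $v/(v+\gamma)$ |

For $d=3$ the last line reads $\mu=\beta-1$, $\nu=3\beta/(6-\beta)$. In all cases $2\mu\le\nu<1$.

**Main result.** *Let $d\ge2$. If $0\le\beta<\beta_c$, every set satisfying (1) has properties (i)–(iii).*

*(i) For every $\epsilon>0$,*
$$\langle X_t\rangle=O(t^{\mu+\epsilon}),\qquad \langle |X_t|^2\rangle=2dt+O(t^{\nu+\epsilon}).\tag{2}$$
*The variance is therefore $2dt+O(t^{\nu+\epsilon})$, and the diffusion constant is unchanged.*

*(ii) $\langle X_t\rangle$ has a finite limit if $d=2$, $\beta<1/2$, or if $d\ge3$, $\beta<1$. The difference $\langle|X_t|^2\rangle-2dt$ has a finite limit if $d=3$, $\beta<2/3$, or if $d\ge4$, $\beta<1$.*

*(iii) As $T\to\infty$, the process $(X_{Tt}/\sqrt T)_{t\ge0}$ converges in law to Brownian motion with covariance $2t\,\mathrm{Id}$.*

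*These statements are optimal in the following sense.*

*(iv) Whenever $\mu>0$, some set satisfying (1) has $\langle X_t\rangle\ne o(t^\mu)$. Whenever $\nu>0$, some such set has $\langle|X_t|^2\rangle-2dt\ne o(t^\nu)$. For every $\beta>\beta_c$, there is a set satisfying (1) whose variance is not $2dt+o(t)$, and one for which (iii) fails.*

Constants may depend on $A$. We write $a\lesssim b$ if $a\le C_\epsilon R^\epsilon b$ for every $\epsilon>0$, with $R$ replaced by $T$ or $t$ when that is the large parameter. We use the notation
$$(u,w)=\sum_\Omega uw,\qquad \mathcal E(u,w)=\sum_{e\text{ open}}\nabla_eu\,\nabla_ew,\qquad \mathcal E(u)=\mathcal E(u,\bar u).$$
Let $\tau_R$ be the exit time from $B_R$, and let $G_R$ be the symmetric Green function of the walk killed at $\tau_R$. For $x\in\mathcal C$, $G_R(x,x)$ is at most the length of an open path from $x$ out of $B_R$. Hence $G_R\le CR^d$ and $E_x\tau_R\le CR^{2d}$ on $\mathcal C$.

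Suppose $\beta<\beta_c$. When $\beta<1$, we let $\gamma$ denote any fixed number at least $3d$. Appendix A constructs a set $U$, containing $A$ and its neighbours, with $|U\cap B_R|\le CR^v$ and the following three properties for large $R$.

First, little time is spent outside $U$ before leaving $B_R$:
$$\max_x\sum_{y\in B_R\setminus U}G_R(x,y)\lesssim R^2.\qquad\text{Also, } G_R(0,0)\le C\text{ if }d\ge3.\tag{3}$$
Second, if $u$ vanishes outside $B_R$, then for every $f$,
$$|(u,1_ULf)|\lesssim R^{v/2}\,\mathcal E(u)^{1/2}\max_{e\text{ touching }B_R}|\nabla_ef|.\tag{4}$$
Third, if $u\ge0$ and $Lu\ge0$ in $\mathcal C\cap B_R$, we have the mean value inequality
$$u(0)\lesssim R^{-d}\sum_{\mathcal C\cap B_R\setminus U}u+R^{-\gamma}\max_{\mathcal C\cap B_{R+1}}u.\tag{5}$$

From now on $f$ is either a coordinate $x_i$, of degree $k=1$, or $|x|^2$, of degree $k=2$. Thus $\Delta f$ is a constant. Since $L=\Delta$ outside $U$, the master equation gives
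$$\langle f(X_t)\rangle-t\Delta f=m(t)-\Theta(t)\Delta f,\tag{6}$$
where
$$m(t)=\int_0^t\langle(1_ULf)(X_s)\rangle\,ds,\qquad \Theta(t)=\int_0^tP(X_s\in U)\,ds.$$

Take a complex $z$ with $\operatorname{Re}z=1/T$, and put $\Lambda=|z|T\ge1$. Define
$$\chi_R(x)=E_x\int_0^{\tau_R}e^{-zs}(1_ULf)(X_s)\,ds.$$
Then $\chi_\infty(0)=z\tilde m(z)$, where $\tilde m$ is the Laplace transform of $m$. We claim that
$$\max|\chi_R|\lesssim\Lambda R^k,\qquad \sum_{B_R\setminus U}|\chi_R|\lesssim\Lambda R^{v+k}.\tag{7}$$

For the first bound, write $1_ULf=Lf-1_{U^c}\Delta f$. By Dynkin's formula, the term $Lf$ contributes
$$E_x[e^{-z\tau_R}f(X_{\tau_R})]-f(x)+zE_x\int_0^{\tau_R}e^{-zs}f(X_s)\,ds=O(\Lambda R^k).$$
The other term is bounded by (3).

For the second bound, let $\zeta$ be supported in $B_R\setminus U$, with $|\zeta|\le1$. Solve
$$(z-L)\psi=\zeta\ \text{ in }\Omega\cap B_R,\qquad (z-\Delta)\varphi=\zeta\ \text{ in }B_R,$$
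with zero values outside $B_R$. By symmetry, $(\zeta,\chi_R)=(\psi,1_ULf)$. By (3), $|\psi|\lesssim R^2$. Also $|\varphi|\le\min(CR^2,T)$, so $|\Delta\varphi|\le2\Lambda$ in $B_R$.

Extend $\varphi$ by odd reflections in the planes $x_i=\pm(R+1)$. The identity $\varphi=e^{R^2\Delta}\varphi-\int_0^{R^2}e^{s\Delta}\Delta\varphi\,ds$ and the bound $\|\nabla e^{s\Delta}\|_{\infty\to\infty}\le Cs^{-1/2}$ give $|\nabla\varphi|\le C\Lambda R$. Returning to the original $\varphi$ and summing by parts,
$$(\varphi,1_ULf)=\sum_{e\text{ not open}}\nabla_e\varphi\,\nabla_ef+\Delta f\sum_U\varphi=O(\Lambda R^{v+k}).$$
The difference $w=\psi-\varphi$ satisfies $|w|\lesssim R^2$ and $(z-L)w=1_U(L\varphi-\Delta\varphi)$ in $\Omega\cap B_R$. Multiply by $\bar w$, sum, take real parts and use (4):
$$\mathcal E(w)\lesssim\Lambda R^{1+v/2}\mathcal E(w)^{1/2}+\Lambda R^{v+2}.$$
Thus $\mathcal E(w)\lesssim\Lambda^2R^{v+2}$, and (4) gives $|(w,1_ULf)|\lesssim\Lambda R^{v+k}$. Since $\zeta$ is arbitrary, (7) follows.

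The function $\chi_{2R}-\chi_R$ solves $Lu=zu$ in $\Omega\cap B_R$. Its modulus is subharmonic there, because $|z+n|\ge n$ for every vertex degree $n$. Inserting (7) in (5) gives the central estimate
$$|\chi_{2R}(0)-\chi_R(0)|\lesssim\Lambda R^{k-\sigma},\qquad \sigma=\min(d-v,\gamma).\tag{8}$$
By Appendix B, scales beyond $T^{1/2+\epsilon}$ are negligible. Summing over dyadic scales yields $|z\tilde m(z)|\lesssim\Lambda T^{(k-\sigma)_+/2}$, and the inversion formula (B2) gives
$$|m(t)|\lesssim t^{(k-\sigma)_+/2}.\tag{9}$$

If $k<\sigma$, then $m(t)$ converges. To see this, put $\delta=(\sigma-k)/2$, and let $c_R$ be the value of $\chi_R(0)$ at $z=0$. Letting $z\downarrow0$ in (8) shows that $c_R=c_\infty+O(R^{-\delta})$ along dyadic scales. Moreover,
$$|\chi_\infty(0)-\chi_R(0)|\le C\Lambda R^{-\delta},\qquad |\chi_R(0)-c_R|\le C|z|R\,\langle\tau_R^2\rangle\le C\Lambda R^{4d+1}/T.$$
Choosing $R$ of order $T^{1/(8d+2)}$ gives $|z\tilde m(z)-c_\infty|\le C\Lambda T^{-\delta'}$ for some $\delta'>0$. Now apply (B2) to $m-c_\infty$.

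It remains to control $\Theta$. Put
$$\theta_R(x)=E_x\int_0^{\tau_R}e^{-s/T}1_U(X_s)\,ds,$$
so that $\Theta(T)\le e\,\theta_\infty(0)$. Symmetry and (3) give $\sum_{B_R\setminus U}\theta_R\lesssim R^{v+2}$. The difference $\theta_{2R}-\theta_R$ is nonnegative, and subharmonic in $\Omega\cap B_R$. By (5),
$$\theta_{2R}(0)-\theta_R(0)\lesssim R^{v+2-d}+R^{-\gamma}\min(T,R^{2d}).\tag{10}$$

The lower bounds will use real $z=1/T$. Let $p_s(x)=P(X_s=x)$ and $g_z=\int_0^\infty e^{-zs}p_s\,ds$, and set
$$K_f(z)=(g_z,Lf-\Delta f).$$
This is $z$ times the Laplace transform of the left side of (6). Therefore, if $|K_f(1/T)|\ge cT^b$ along a sequence $T\to\infty$, with $b>0$, the left side of (6) is not $o(t^b)$.

## III. The case $\beta<1$

Here $\sigma=d-v$, and the right side of (10) is at most $CR^{2-\sigma}$, uniformly in $T$. Hence $\Theta(t)\lesssim t^{(2-\sigma)_+/2}$, and $\Theta(\infty)<\infty$ if $\sigma>2$. With (6) and (9), this proves (2) with
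$$\mu=\tfrac12(v+1-d)_+,\qquad \nu=\tfrac12(v+2-d)_+ .$$
These are the first three lines of the table. The conditions $\sigma>1$ and $\sigma>2$ give (ii).

These exponents are attained by plates. Let $0<\beta\le1$, write $x=(x_1,x_\perp)$, and put
$$P=\{x_1=R,\ \|x_\perp\|\le\ell\},\qquad \ell=\lfloor R^{\beta/(d-1)}/4\rfloor,\qquad z=R^{-2}.$$
First suppose that $P$ is the only obstacle. Let $L_P$ be the generator and $g^P=(z-L_P)^{-1}$. Define
$$q(y)=-\sum_xg^P(y,x)\,(L_P-\Delta)x_1=\sum_{a\in P}\big[g^P(y,a-e_1)-g^P(y,a+e_1)\big].$$
For $y_1<R$, the reflection principle identifies the bracket with $g^\dagger(y,a-e_1)$. Here $g^\dagger$ is the symmetric resolvent of the same walk, killed when it reaches the plane $x_1=R$. In particular $q(y)>0$.

Suppose $\|a_\perp\|\le\ell/2$. With probability at least $c$, the walk from $a-e_1$ reaches $x_1=R-\ell$ before $\|x_\perp\|$ exceeds $\ell$. From the point $y$ so reached, $g^\dagger(y,0)$ dominates the resolvent of the free walk killed on the whole plane:
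$$g^\dagger(y,0)\ge\int_{R^2}^{2R^2}e^{-zs}\,[\pi_s(R-\ell)-\pi_s(R+\ell)]\prod_{i\ge2}\pi_s(y_i)\,ds\ge c\,\ell R^{1-d}.$$
Here $\pi_s(n)=e^{-2s}I_n(2s)$ is the one-dimensional kernel. We used the Bessel recurrence $\pi_s(n-1)-\pi_s(n+1)=(n/s)\pi_s(n)$ and the local limit theorem. Summing over $a$,
$$q(0)\ge cR^{v+1-d}.\tag{11}$$

Both $q$ and $g^P(\cdot,x)$, for $x$ adjacent to $P$, are positive solutions of $\Delta u=R^{-2}u$ in $B_{R/2}$. Multiplying by $\cos(\vartheta x_{d+1})$, where $2-2\cos\vartheta=R^{-2}$, makes them positive harmonic functions in a cube of $\mathbb Z^{d+1}$. The Harnack inequality and the difference estimate [11, Sec. 6.3] therefore apply. Since $\sum_yg^P(y,x)=R^2$, they give, for fixed $y$,
$$q(y)=q(0)\,[1+O(1/R)],\qquad g^P(y,x)\le CR^{2-d}.\tag{12}$$

Now add a fixed finite union $A_0$ of earlier plates, and let $R\to\infty$. The half-space $x_1\le0$ contains no obstacle. Comparing with it in the formula $1/g_z(0)=\min\{\mathcal E(u)+z(u,u):u(0)=1\}$ gives $\max g_z=g_z(0)\le C\log R$.

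Extend $g_z$ by zero on $A_0$, and set $\rho=(z-L_P)g_z$. This function has a fixed finite support, is $O(\log R)$, and has sum $1$. Also $g_z=\sum_y\rho(y)g^P(y,\cdot)$. The sites adjacent to $A_0$ contribute $O(\log R)$ to $K_f$, so (12) gives
$$K_{x_1}=-q(0)\,[1+o(1)]+O(\log R).$$
For the second moment, write $|x|^2=2Rx_1+|x-Re_1|^2-R^2$. The function $(L_P-\Delta)|x-Re_1|^2$ has $\ell^1$ norm $O(\ell^{d-1})$. Hence
$$K_{|x|^2}=-2Rq(0)\,[1+o(1)]+O(\ell^{d-1}R^{2-d}\log R)+O(\log R).$$
By (11), whenever $v+k-d>0$,
$$K_f(R^{-2})\le-cR^{v+k-d}\tag{13}$$
for all large $R$, with $c$ independent of $A_0$.

We place plates at distances $R_1\ll R_2\ll\cdots$, chosen inductively so that (13) holds at each $R_j$. The later plates change $K_f(R_j^{-2})$ by at most $1$ if they are far enough away, since the walk is unaffected until it reaches them. The resulting set satisfies (1), and $\Omega$ is connected. This proves the optimality of $\mu$ and $\nu$ for $\beta<1$.

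For $d=2$ and $\beta=\beta_c=1$, (13) shows that the variance is at most $(4-c)t$ along a sequence of times. A forbidden straight line gives a reflected Brownian limit. Thus (iv) is proved in the plane.

As a check, we recover the logarithm of [1]. Let $d=2$, let $A$ be finite, and put $n=|\mathbb Z^2\setminus\mathcal C|$. The function $\Gamma_t=\int_0^tp_s\,ds$ solves $-L\Gamma_t=\delta_0-p_t$. Summing over its superlevel sets shows that $|\nabla\Gamma_t|\le1$ on open edges. Consequently
$$\langle|X_t|^2\rangle-4t=4n\Gamma_t(0)+O(1),\qquad \langle\mathfrak a(X_t)\rangle=\Gamma_t(0)+O(1),$$
where $\Delta\mathfrak a=\delta_0$ and $\mathfrak a(x)=(2\pi)^{-1}\ln(1+|x|)+O(1)$. By (iii), (2) and Jensen's inequality, $\Gamma_t(0)\sim(4\pi)^{-1}\ln t$. The correction is thus asymptotic to $(n/\pi)\ln t$, which for $n=1$ agrees with [1].

## IV. The case $\beta\ge1$

We now take $d\ge3$. The sum $v+\gamma$ is affine in $\beta$. It equals $2+1/(d-1)$ at $\beta=1$ and $2$ at $\beta=d-1$. For $1\le\beta<\beta_c$ we therefore have
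$$\sigma=\gamma,\qquad v+\gamma>2,\qquad \nu=\frac v{v+\gamma}>1-\frac\gamma2.$$
Equation (9) gives the first bound in (2), and $|m(t)|\lesssim t^{1-\gamma/2}$ for $k=2$.

By (3), $\theta_R(0)\le G_R(0,0)\,|U\cap B_R|\le CR^v$. Use this at $R$ of order $T^{1/(v+\gamma)}$, and use (10) from there up to $T^{1/2+\epsilon}$. We obtain
$$\Theta(T)\lesssim T^{v/(v+\gamma)}+T^{1-\gamma/2}\lesssim T^\nu .$$
This completes the proof of (i).

The extremal sets are now horns. Given an integer profile $w(n)\ge0$ with $w(1)=0$, let
$$H=\{x:\ x_1\ge1,\ \|x_\perp\|\le w(x_1)\}.$$
Let $A$ consist of all sites outside $H$ that are adjacent to it, except the origin. The only entrance to $H$ is then the edge $\{0,e_1\}$. We compare $A$ with the sealed version $A'=A\cup\{e_1\}$, whose quantities carry a prime.

Put $h=g_z/g_z(0)$, the Laplace transform of the hitting time of $0$. Then $0\le h\le1$ and $Lh=zh$ in $H$. Outside $H$, sealing the entrance does not change $h$, and changes $Lf$ only at the origin. Green's formula in $H$ has a single boundary term, so
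$$\frac{K_f}{g_z(0)}-\frac{K'_f}{g'_z(0)}=\Sigma_f+O(1),\qquad \Sigma_f=\sum_Hh\,(zf-\Delta f).\tag{14}$$
Both denominators are at least $1/(z+2d)$. If $|\Sigma_f|\ge cT^b$ along a sequence, with $b>0$, then one of the two sets $A$, $A'$ has $|K_f|\ge c'T^b$ along a subsequence. It therefore suffices to estimate $\Sigma_f$.

We first bound the mass $\mathcal M=\sum_Hh$ from below by the method of random paths [12]. Summation by parts gives
$$\sum_{e\text{ open, touching }H}|\nabla_eh|^2=z\sum_Hh(1-h)\le z\mathcal M.$$
Consider a random path from $0$ into $H$ that ends at $Y$ and crosses each edge $e$ a mean number $n_e$ of times. Put $\mathcal R=\sum_en_e^2$ and $\mathcal V=1/\max_yP(Y=y)$. By Cauchy–Schwarz, $1-Eh(Y)\le(\mathcal Rz\mathcal M)^{1/2}$. Also $Eh(Y)\le\mathcal M/\mathcal V$. Thus
$$\mathcal M\ge\min\big(\mathcal V/2,\ T/(4\mathcal R)\big).\tag{15}$$

Suppose $w(n)\ge\lfloor n^{\alpha'}\rfloor$ for $n\ge2$, where $0\le\alpha'<1$. Choose $\omega$ uniformly in $[0,1)^{d-1}$. Join the successive points $(n,\lfloor\omega n^{\alpha'}\rfloor)$ by one step along $e_1$ followed by at most $d-1$ transverse steps. Stop at a uniform level in $(R,2R]$. An edge at level $n$ is used with probability at most $Cn^{-\alpha'(d-1)}$, so
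$$\mathcal R\le C\sum_{n\le2R}n^{-\alpha'(d-1)},\qquad \mathcal V\ge cR^{1+\alpha'(d-1)}.\tag{16}$$

Set $\alpha=(\beta-1)/(d-2)$, so that $\alpha(d-1)=1-\gamma$. A nondecreasing profile with $w(n)\le n^\alpha$ uses $O(R^{1+\alpha(d-2)})=O(R^\beta)$ forbidden sites in $B_R$. In the three constructions below, both $A$ and $A'$ satisfy (1). By Appendix B, sites with $\|x\|>T^{1/2+\epsilon}$ contribute $o(1)$ to all the sums.

*(a) The average position, $1<\beta<\beta_c$.* Take $w(n)=\lfloor n^\alpha\rfloor$ for $n\ge2$, and $T=R^2$. Equations (15) and (16), with $\alpha'=\alpha$, give $\mathcal M\ge cR^{2-\gamma}$. The part $x_1\le\delta R$ of $H$ has at most $C(\delta R)^{2-\gamma}$ sites, so for small $\delta$ it carries at most half of $\mathcal M$. Hence
$$\Sigma_{x_1}=z\sum_Hx_1h\ge cR^{1-\gamma}=cT^\mu.$$

*(b) The second moment, $1\le\beta<\beta_c$.* Start from the same profile, and choose large integers $R_j$ with $R_{j+1}\ge R_j^d$. On $R_j<n\le R_j+\ell_j$, enlarge $w(n)$ to $\ell_j=\lceil R_j^{\beta/(d-1)}\rceil$. This adds a chamber with volume of order $R_j^v$, at a cost of $O(R_j^\beta)$ sites.

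Follow the random path to the entrance of chamber $j$. Then continue along a lattice approximation of a straight segment to an independent uniform point of the chamber. This continuation uses an edge at distance $r$ from its start with probability at most $C(1+r)^{1-d}$, which is square summable over the lattice. Thus $\mathcal R\le CR_j^\gamma$ and $\mathcal V\ge cR_j^v$. At $T=R_j^{v+\gamma}$, (15) gives $\mathcal M\ge cT^\nu$.

Each site with $|x|^2\le T$ contributes at least $h(x)$ to $-\Sigma_{|x|^2}=\sum_Hh\,(2d-z|x|^2)$. The other relevant sites lie between chambers $j$ and $j+1$. There are $O(T^{(1/2+\epsilon)(2-\gamma)})$ of them, each with weight $O(T^{2\epsilon})$. Since $\nu>1-\gamma/2$, their total is $o(T^\nu)$ for small $\epsilon$. Therefore $\Sigma_{|x|^2}\le-cT^\nu$.

*(c) The range $\beta>\beta_c$.* We may assume $\beta<d-1$. Fix $1/(d-1)<\alpha'<\alpha$, and put
$$R_1=2,\qquad R_{j+1}=R_j^{\alpha/\alpha'},\qquad w(n)=\lfloor R_j^\alpha\rfloor\quad(R_j\le n<R_{j+1}).$$
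Then $\lfloor n^{\alpha'}\rfloor\le w(n)\le n^\alpha$ for $n\ge2$. Take $T=R_jR_{j+1}$ and $R=\lfloor\sqrt T\rfloor$. By (16), $\mathcal R$ is bounded and $\mathcal V\ge cT$. Hence $\mathcal M\ge cT$.

We have $R_{j+1}=T^{1/2+\epsilon}$ for a fixed $\epsilon>0$, so only the region $x_1<R_{j+1}-1$ matters. Let $f_0=(x_1-\lceil R_j\rceil)_+^2$. In that region of $H$, $Lf_0\le2$ and $|x|^2\le2f_0+CR_j^2$. Green's formula gives $z\sum_Hhf_0\le2\mathcal M+o(1)$. Since $R_j^2=o(T)$,
$$\Sigma_{|x|^2}\le(4-2d+o(1))\,\mathcal M\le-cT.$$

Now add the mirror image of $H$ along $-e_1$, and seal either both entrances or neither. Assumption (1) still holds, and (14) holds with $2\Sigma_f$. The average position vanishes by symmetry. For one of the two sets, the variance is therefore not $2dt+o(t)$.

Finally, with the entrances open, $z\sum_Hg_z\ge c$ along our sequence, so $P(X_t\in H)\not\to0$. Under diffusive scaling $H$ shrinks to a half-line, which rules out (iii). This proves (iv).

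## V. The continuum limit

We prove (iii) by a martingale decomposition, in the spirit of Kipnis and Varadhan [13]. Write $X_t=M_t+Y_t$, where $Y^i_t=\int_0^t(Lx_i)(X_s)\,ds$.

The martingale $M$ has bounded jumps and orthogonal components. The predictable quadratic variation of each component differs from $2t$ by at most twice the time spent in $U$. That time has mean $\Theta(t)=o(t)$. By the martingale central limit theorem [14, Thm. 7.1.4], $M$ has the required Brownian limit. It remains to show that $\sup_{t\le T}|Y_t|=o(\sqrt T)$ in probability.

Fix a coordinate $i$ and a small $\delta>0$. Take integers $R\simeq T^{1/2+\delta}$ and $r\simeq T^{1/2-\delta}$. On $\mathcal C$, let $\chi$ be the function $\chi_R$ for $f=x_i$ and $z=0$; set it to zero elsewhere. Then $\mathcal E(\chi)=(\chi,1_ULf)$, and (4) gives $\mathcal E(\chi)\lesssim R^v$.

Up to time $\tau_R$, the process $N_t=Y^i_t+\chi(X_t)-\chi(X_0)$ is a martingale. Doob's inequality gives
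$$P_x\Big(\sup_{t\le\tau_R}|N_t|\ge r\Big)\le r^{-2}\sum_yG_R(x,y)\sum_{y'\sim y,\ y'\in\Omega}[\chi(y')-\chi(y)]^2.$$
The probability of hitting $\{|\chi|\ge r\}$ before $\tau_R$ is $G_R$ applied to the equilibrium measure of this set. By Dirichlet's principle, that measure has mass at most $\mathcal E(\chi)/r^2$.

If neither event occurs, the oscillation of $Y^i$ on $[0,\tau_R]$ is at most $6r$. Summing both probabilities over starting points and using (3),
$$\sum_{x\in\mathcal C\cap B_R\setminus U}P_x\big(\operatorname{osc}_{[0,\tau_R]}Y^i>6r\big)\lesssim R^{v+2}r^{-2}.$$
The function $u(x)=P_x(\operatorname{osc}_{[\tau_r,\tau_R]}Y^i>6r)$ is bounded by the summand, and is harmonic in $\mathcal C\cap B_r$. Applying (5) at scale $r$,
$$u(0)\lesssim R^{v+2}r^{-d-2}+r^{-\gamma}.$$
This tends to zero for small $\delta$, because $v<d$ and $\gamma>0$. Also $P(\tau_R\le T)\to0$ by (B1).

Up to time $\tau_r$ we have $|Y^i|\le r+1+|M^i|$. By (3),
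$$\langle\tau_r\wedge T\rangle\lesssim r^2+\Theta(T),$$
and both terms are smaller than $T$ by a positive power of $T$. Doob's inequality shows that $M^i$, and hence $Y^i$, is $o(\sqrt T)$ in probability on $[0,\tau_r\wedge T]$. This proves (iii).

## VI. Conclusions

The conclusions obtained in [1] for one forbidden site extend to arbitrary infinite sets, each up to its own threshold.

- The shift of the average position is finite for $\beta<1/2$ when $d=2$, and for $\beta<1$ when $d\ge3$.
- The correction to the mean square displacement is finite for $\beta<2/3$ when $d=3$, and for $\beta<1$ when $d\ge4$.
- The diffusion constant and the Brownian limit are unchanged for $\beta<(2d-3)/(d-1)$.

None of these thresholds can be raised. For $d\ge3$ the exponent $\nu$ jumps at $\beta=1$, where it becomes possible to wall in a tube leading from the starting point to a distant chamber.

The upper bounds (2) carry a factor $t^\epsilon$, so they determine exponents but not logarithmic corrections. We have not decided whether the diffusion constant and the Brownian limit survive at exactly $\beta=\beta_c$ for $d\ge3$. Nor have we decided convergence at the endpoints of (ii), except for the second moment in $d\ge4$, which can diverge at $\beta=1$.

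## Appendix A: Potential theory away from the crowded cubes

The selection of cubes below is the one familiar from the boxing inequality [15]. The idea that a small set of cuts affects functional inequalities only on a small exceptional set goes back to De Giorgi, Carriero and Leaci [16]. The truncations follow De Giorgi's method.

**The set $U$.** We use the edge-isoperimetric inequality [17] in the following form. If a set has density between $2^{-d-1}$ and $1/2$ in a lattice cube of side $\ell$, then at least $c_d\ell^{d-1}$ edges of the cube join it to its complement.

Let $A^+$ be $A$ together with its neighbours, and put $\varepsilon_0=\min(1,c_d/4d)$. A dyadic cube $Q$ of side $\ell\ge1$ is *crowded* if $|A^+\cap Q|\ge\varepsilon_0\ell^{d-1}$. Let $U$ be the union of all crowded cubes. It contains $A^+$.

Since $\beta<d-1$, for large $R$ every crowded cube meeting $B_R$ has side less than $R$. The maximal crowded cubes are disjoint, so the sides of those meeting $B_R$ satisfy
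$$\sum\ell^{d-1}\le CR^\beta.\tag{A1}$$
Hence $|U\cap B_R|\le CR^v$. The outer vertex boundary $\partial U$ satisfies
$$|\partial U\cap B_R|\le CR^\beta,\qquad |\partial U\cap(x+B_r)|\le Cr^{d-1}\quad(r\ge1).\tag{A2}$$
The first bound follows from (A1). For the second, count the inner boundary points of $U$ in a dyadic cube $Q$. If $Q\subset U$, they lie on the faces of $Q$. Otherwise $Q$ is not crowded, and they lie on the faces of maximal crowded cubes inside $Q$. For these cubes, $\sum\ell^{d-1}\le|A^+\cap Q|/\varepsilon_0\le\ell(Q)^{d-1}$.

**A pointwise bound.** Write $[x-e]=1+\operatorname{dist}(x,e)$. For finitely supported $u$ and $x\notin U$,
$$|u(x)|\le C\sum_{e\text{ open}}[x-e]^{1-d}\,|\nabla_eu|.\tag{A3}$$
By decomposing $|u|$ into level sets, it suffices to treat $u=1_S$ with $x\in S$. Take the smallest dyadic cube containing $x$ in which $S$ has density at most $1/2$. That density exceeds $2^{-d-1}$, so the cube contains at least $c_d\ell^{d-1}$ boundary edges of $S$. The cube is not crowded, so at least half that number are open. This proves (A3).

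Suppose $u$ vanishes outside $B_R$, and $S\subset B_R\setminus U$. The sum of $[x-e]^{1-d}$ over edges touching $B_R$ is at most $CR$, and its sum over $x\in S$ is at most $C|S|^{1/d}$. Cauchy–Schwarz in (A3) gives
$$\sum_S|u|^2\le CR\,|S|^{1/d}\,\mathcal E(u).\tag{A4}$$

**Proof of (3).** For $\lambda>0$, solve $(\lambda-L)\psi=1_{B_R\setminus U}$ in $\Omega\cap B_R$, with zero values outside $B_R$. For $b\ge0$, let $u=(\psi-b)_+$ and $S_b=\{x\notin U:\psi(x)>b\}$. Testing the equation with $u$ and using (A4),
$$\mathcal E(u)\le\sum_{S_b}u\le\big(CR^2|S_b|\,\mathcal E(u)\big)^{1/2}.$$
Thus $\sum_{S_b}u\le CR^2|S_b|$, and so $|S_{b+2CR^2}|\le|S_b|/2$. It follows that $\psi\le C'R^2\log R$ outside $U$, and then everywhere by the maximum principle. Let $\lambda\downarrow0$.

Since $U$ has density zero, (1) provides a point $y\in\mathcal C\setminus U$. If $d\ge3$, the kernel in (A3) is square summable, so $|u(y)|^2\le C\mathcal E(u)$. A fixed open path from $0$ to $y$ gives the same bound at $0$. Taking $u=G_R(0,\cdot)$, for which $\mathcal E(u)=u(0)$, proves $G_R(0,0)\le C$.

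**Proof of (4).** Sum by parts over $U\cap\Omega$. On a boundary edge with $x\in U$ and $y\notin U$, use $|u(x)|\le|u(y)|+|\nabla_{xy}u|$. This gives
$$|(u,1_ULf)|\le\max|\nabla f|\,\Big(\sum_{e\text{ open, touching }U}|\nabla_eu|+2d\sum_{\partial U}|u|\Big).$$
Only edges touching $B_R$ occur. The first sum is at most $CR^{v/2}\mathcal E(u)^{1/2}$.

By (A3), the second sum is at most $C\|J\|_2\,\mathcal E(u)^{1/2}$, where $J(e)=\sum_{y\in\partial U\cap B_R}[y-e]^{1-d}$. Summing over edges touching $B_R$, and then using (A2) on dyadic distances,
$$\|J\|_2^2\lesssim\sum_{y,y'}(1+|y-y'|)^{2-d}\lesssim R^\beta\max_{r\ge1}\,r^{2-d}\min(r^{d-1},R^\beta)\le R^v.$$

**Cutoff functions.** Put $\kappa=R^{-\gamma}$ if $\beta\ge1$, and $\kappa=R^{-2\gamma}$ if $\beta<1$. Fix $\delta>0$ and an interval of length $\delta R$ in $[0,R]$. We construct a function $\eta$ of $\|x\|$ that falls from $1$ to $0$ across this interval and satisfies
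$$|\nabla\eta|\le C/R,\qquad \sum_{e\text{ touching }U}|\nabla_e\eta|^2\le C\kappa.\tag{A5}$$

Call a maximal crowded cube meeting $B_{R+1}$ *large* if its side is at least $\ell_*$. Take $\ell_*=1$ if $\beta<1$, and $\ell_*=C_1R^{(\beta-1)/(d-2)}$ otherwise. By (A1), the large cubes have total side length at most $C\ell_*^{2-d}R^\beta$. This is an arbitrarily small fraction of $R$ when $C_1$ and $R$ are large.

Consequently, for at least $\delta R/2$ steps $n\to n+1$ in the interval, no edge from $\|x\|=n$ to $\|x\|=n+1$ touches a large cube. Let $\eta$ fall by equal amounts at these steps.

If $\beta<1$, the sum in (A5) vanishes. If $\beta\ge1$, the remaining cubes have total volume at most $C\ell_*R^\beta$. The sum is then at most $C\ell_*R^{\beta-2}\le C'R^{-\gamma}$. This is the origin of the exponent $\gamma$.

**Proof of (5).** Extend all functions by zero outside $\mathcal C$. We first consider a function $w$ with $0\le w\le M$ on $B_{R+1}$. Assume that it is subharmonic for $R/4\le\|x\|\le R$, and that
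$$|\{w>0\}\cap B_R\setminus U|\le R^{d-\epsilon}.\tag{A6}$$
Take nested shells
$$S_j=\Big\{\frac R4+\frac{jR}{8n}\le\|x\|\le R-\frac{jR}{8n}\Big\},\qquad 0\le j\le n,$$
and put $b_j=R^{-2}\sum_{S_j\setminus U}w^2$. Combining two of the cutoffs above gives a function $\eta_j$ that satisfies (A5), equals $1$ on $S_{j+1}$, and vanishes on every edge not contained in $S_j$. Subharmonicity gives $\mathcal E(w,\eta_j^2w)\le0$, so
$$\mathcal E(\eta_jw)\le\sum_{\{x,y\}\text{ open}}w(x)w(y)\,[\eta_j(x)-\eta_j(y)]^2\le C(\kappa M^2+b_j).$$
By (A4) and (A6),
$$b_{j+1}\le CR^{-\epsilon/d}(\kappa M^2+b_j).$$
Since $b_0\le CR^{d-2}M^2$, a fixed large $n$, depending on $\epsilon$ and $\gamma$, gives $b_{n-1}\le C\kappa M^2$.

Let $\eta$ satisfy (A5) and fall from $1$ to $0$ inside $S_n$. Denote by $w_e$ the average of $w$ over the two ends of $e$. We have shown that
$$\|w\|_*^2:=\sum_{e\subset S_n\text{ open}}\big(|\nabla_ew|^2+w_e^2|\nabla_e\eta|^2\big)\le C\kappa M^2.\tag{A7}$$

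Now let $u$ be as in (5), and write $a$ and $M$ for the average and the maximum appearing there. By Markov's inequality, $w=(u-R^\epsilon a)_+$ satisfies (A6), and hence (A7).

Let $g=G_R(0,\cdot)$ and $\lambda=R^{2-d+2\epsilon}$. By (3), the function $(g-\lambda)_+$ also satisfies (A6). It is subharmonic in $S_0$ and bounded by $g(0)$. For the remaining part of $g$,
$$\mathcal E(g\wedge\lambda)\le\mathcal E(g,g\wedge\lambda)\le\lambda,\qquad \lambda^2\sum_e|\nabla_e\eta|^2\le CR^{2-d+4\epsilon}.$$
Therefore
$$\|g\|_*^2\le C\big(\kappa\,g(0)^2+R^{2-d+4\epsilon}\big).$$
If $\beta\ge1$, then $g(0)\le C$ and $\gamma\le1\le d-2$, so this is at most $CR^{4\epsilon}\kappa$. If $\beta<1$, then $g(0)\le CR^d$, so it is at most $CR^{4\epsilon}$.

Finally, $\mathcal E(g,\eta w)=w(0)$ and $\mathcal E(\eta g,w)\le0$. Subtracting,
$$w(0)\le\sum_{e\text{ open}}\nabla_e\eta\,(w_e\nabla_eg-g_e\nabla_ew)\le\|g\|_*\|w\|_*\le CR^{2\epsilon-\gamma}M.$$
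Since $u(0)\le R^\epsilon a+w(0)$, this proves (5).

## Appendix B: Large distances and Laplace inversion

The walk is the symmetric chain $\Pi=1+L/2d$, run at the times of a Poisson process of rate $2d$. The Carne–Varopoulos inequality [9] gives $\Pi^n(0,x)\le2e^{-\|x\|^2/2n}$. Truncating the number of Poisson steps at $4ds$ yields, for any $A$ and $s\ge1$,
$$P(\tau_R\le s)\le Ce^{-cs}+CsR^de^{-cR^2/s}.\tag{B1}$$
Also, $\|X_s\|$ is at most the number of Poisson steps.

Take $R\ge T^{1/2+\epsilon}$, with $R$ polynomially bounded in $T$. Split the time integrals at $s=T^{1+\epsilon}$ and use Cauchy–Schwarz. It follows that $\chi_\infty(0)-\chi_R(0)$, $\theta_\infty(0)-\theta_R(0)$ and $\sum_{\|x\|>R}|x|^2g_{1/T}(x)$ all decay faster than any power of $T$.

Next, let $m$ be the function in (6), possibly minus a constant. We show that, for any real $b$ and any $\epsilon>0$,
$$|z\tilde m(z)|\le C|z|T\cdot T^b\ \text{ on }\operatorname{Re}z=1/T\quad\Longrightarrow\quad |m(T)|\le C_\epsilon T^{b+\epsilon}.\tag{B2}$$

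We have $m^{(j+1)}(s)=(L^jp_s,1_ULf)$, and the spectral theorem gives $\|L^jp_s\|_2\le C_js^{-j}$. Apply Cauchy–Schwarz in $B_{Cs}$, and the Poisson tail bound outside it. This gives
$$|m^{(j+1)}(s)|\le C_js^{d/2+1-j}\qquad(s\ge1).$$

Choose $\phi\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,j$. Put $\xi=T^{1-\epsilon}$ and $\phi_T(s)=\xi^{-1}\phi((s-T)/\xi)$. Taylor's formula gives
$$\int m\,\phi_T\,ds=m(T)+O(T^{d/2+2-(j+1)\epsilon}).$$
For large $j$, the remainder is $O(T^b)$.

The Fourier transform of $e^{s/T}\phi_T(s)$ has $L^1$ norm $O(1/\xi)$. By hypothesis, $|\tilde m|\le CT^{b+1}$ on the line $\operatorname{Re}z=1/T$. Parseval's formula therefore bounds the integral by $CT^{b+1}/\xi=CT^{b+\epsilon}$, which proves (B2).

## References

1. N. Martzel and C. Aslangul, *Effect of a forbidden site on a d-dimensional lattice random walk*, arXiv:cond-mat/0009275.
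2. S. Sarvaharman and L. Giuggioli, *Particle-environment interactions in arbitrary dimensions*, arXiv:2209.09014.
3. D. Szász and A. Telcs, J. Stat. Phys. **26**, 527 (1981).
4. D. Paulin and D. Szász, *Locally perturbed random walks with unbounded jumps*, arXiv:1009.3223.
5. C. Dong, A. Iksanov and A. Pilipenko, *On multidimensional locally perturbed standard random walks*, arXiv:2312.15806.
6. D. A. Yarotskii, Mat. Zametki **69**, 751 (2001).
7. N. Berger and M. Biskup, arXiv:math/0503576; P. Mathieu and A. Piatnitski, arXiv:math/0505672.
8. M. Biskup, *Homogenization theory of random walks among deterministic conductances*, arXiv:2303.08382.
9. T. K. Carne, Bull. Sci. Math. **109**, 399 (1985); N. Th. Varopoulos, ibid. **109**, 225 (1985).
10. M. T. Barlow and E. A. Perkins, Probab. Theory Relat. Fields **82**, 95 (1989).
11. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010).
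12. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge, 2016), Chap. 2.
13. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
14. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).
15. W. Gustin, J. Math. Mech. **9**, 229 (1960).
16. E. De Giorgi, M. Carriero and A. Leaci, Arch. Ration. Mech. Anal. **108**, 195 (1989).
17. B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).
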